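\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{claim}{Claim}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Singular sets and wandering domains]{The bounded singular sets of real entire functions with wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that a compact set $E$, symmetric about the real axis, is the set of singular values of a real entire function with a wandering domain if and only if $E\setminus\R$ is infinite or $E\cap\R$ is not porous.

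We also extend the two no-wandering-domain theorems of Mihaljevi\'c-Brandt and Rempe-Gillen, for real and for uniformly escaping singular values, so as to allow finitely many further singular values with arbitrary orbits.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Fatou set} of a transcendental entire function $f$ is the largest open set on which the iterates $f^n$ form a normal family. One of its components, $W$, is called a \emph{wandering domain} if the components $W_n\supset f^n(W)$ are pairwise distinct. Sullivan \cite{Su} proved that rational maps have no wandering domains, and the same is true of entire functions whose set $S(f)$ of singular values is finite \cite{EL2,GK}. It is false in the class $\B$ of transcendental entire functions with bounded singular set, as Bishop showed \cite{Bi}. There are even examples of finite order \cite{MS}, and examples in which all singular values escape to infinity, though not uniformly \cite{La}.

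Mihaljevi\'c-Brandt and Rempe-Gillen \cite[Theorem 1.3]{MR} excluded wandering domains for $f\in\B$ under three assumptions: $f$ is \emph{real}, meaning that $f(\R)\subset\R$; all singular values are real; and $f$ satisfies the \emph{sector condition}, which asks for $r,K>0$ with
\begin{equation}\label{eq:sector}
 \frac{|f'(x)|}{|f(x)|}\le K\,\frac{\log|f(x)|}{|x|}
 \qquad(x\in\R,\ |x|>r,\ |f(x)|>r).
\end{equation}
They proved a companion result for functions whose singular values escape uniformly \cite[Theorem 1.2]{MR}, and asked whether uniform escape alone leaves room for wandering domains \cite[Question 1.1]{MR}.

Recently Ye \cite{Ye1} found a proof of Sullivan's theorem by hyperbolic area, and showed that $f\in\B$ has no wandering domains if $S(f)$ accumulates only in the Fatou set. His method has been used to rule out wandering domains with bounded orbits \cite{DPU,PRW,Ye2}. It is announced in \cite{PRW} that every wandering domain has an accumulation point of $S(f)$ as a limit function. None of this excludes wandering domains when $S(f)$ accumulates at an escaping point, as it typically does in \cite{MR}. We are led to the following problem.

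\begin{question}
For which compact sets $E$ are all real entire functions with $S(f)=E$ free of wandering domains, with no assumption such as \eqref{eq:sector}?
\end{question}

We give a complete answer. A set $E\subset\R$ is \emph{porous} if there is $c>0$ such that every bounded interval $I$ contains an interval of length $c|I|$ that is disjoint from $E$.

\begin{thm}\label{thm:main}
Let $E\subset\C$ be compact and symmetric about $\R$. The following are equivalent.
\begin{enumerate}
\item[(a)] $E\setminus\R$ is finite and $E\cap\R$ is porous.
\item[(b)] No real transcendental entire function $f$ with $S(f)=E$ has a wandering domain.
\end{enumerate}
Moreover, if $E\subset\R$ is not porous, then there is a real $f\in\B$ with a wandering domain such that $S(f)=E$ and $f^n|_E\to\infty$ uniformly.
\end{thm}

\begin{remark}
Thus the middle-thirds Cantor set and $\{0\}\cup\{2^{-n}:n\ge1\}$ exclude wandering domains for real functions, while $\{0\}\cup\{1/n:n\ge1\}$ does not. The theorem also decides \cite[Question 1.1]{MR} for each real singular set; compare Theorem \ref{thm:escaping}.
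\end{remark}

Under the sector condition, porosity is not needed, and the requirement in \cite{MR} that all singular values be real can be relaxed.

\begin{thm}\label{thm:sector}
Let $f\in\B$ be real with $S(f)\setminus\R$ finite. If $f$ satisfies \eqref{eq:sector}, then $f$ has no wandering domains.
\end{thm}

\begin{cor}\label{cor:sinh}
For every non-constant real polynomial $p$, the function $p(\sinh(z)/z)$ has no wandering domains.
\end{cor}

The case $\deg p=1$ is \cite[Corollary 1.4]{MR}.

Our last theorem concerns functions that need not be real. A \emph{weak tangent} of a compact set $E$ is a limit of sets $(E-v_k)/r_k$, where $v_k\in\C$ and $r_k\to0$ in $\C\setminus\{0\}$. We call $E$ \emph{enclosing} if the complement of some weak tangent has a simply connected component other than $\C$. A compact subset of $\R$ is enclosing precisely when it is not porous.

\begin{thm}\label{thm:escaping}
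Let $f\in\B$, and suppose that $f^n\to\infty$ uniformly on a closed set $S_0\subset S(f)$ with $S(f)\setminus S_0$ finite. Each of the following conditions implies that $f$ has no wandering domains.
\begin{enumerate}
\item[(a)] $S(f)$ is not enclosing.
\item[(b)] There are $c,\eps>0$ such that $\dist(f(w),S(f))>\eps$ whenever $|w-z|<c|z|$ for some sufficiently large $z\in\bigcup_n f^n(S_0)$.
\end{enumerate}
\end{thm}

Part (b) contains \cite[Theorem 1.2]{MR}. There $S_0=S(f)$, and the condition is imposed along a closed invariant set containing $S(f)$ all of whose components are unbounded.

The proofs of absence rest on a relative form of Ye's area argument (Theorem \ref{thm:shape}). If a closed invariant set contains all but finitely many singular values, then after rescaling it traces out the whole boundary of $W_n$ as $n\to\infty$. When $W_n$ has just returned from near infinity, we show that the singular set itself must do this, which a porous set cannot. The converse occupies Sections \ref{sec:model} and \ref{sec:wandering} and uses Bishop's quasiconformal folding. We do not treat unbounded singular sets, and we do not claim that Theorem \ref{thm:escaping}(a) is sharp for non-real sets.

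\subsection*{Notation}
We write $\D$ for the unit disc, $\HH$ for the upper half plane and $D_r(z)$ for a Euclidean disc, with $D_r:=D_r(0)$. The set $S(f)$ is the closure of the set of critical and finite asymptotic values, and $f$ is a covering map over its complement. Closed sets $X_k\subset\C$ \emph{converge} to $X$ if $X_k\cup\{\infty\}\to X\cup\{\infty\}$ in the Hausdorff metric of the sphere. For standard facts on iteration see \cite{Be}.

\section{Hyperbolic area and other preliminaries}

If an open set $X\subset\C$ omits two points, let $\rho_X$ be the density of its hyperbolic metric of curvature $-1$, defined componentwise, and put $\area_X(K):=\int_K\rho_X^2$. By Pick's theorem, holomorphic maps do not increase this metric and coverings preserve it. We have $\rho_X(z)\le2/\dist(z,\partial X)$, and $\rho_X(z)\ge1/(2\dist(z,\partial X))$ if $X$ is simply connected. The next lemma is taken from \cite[Section 2]{Ye1}; we recall the proof.

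\begin{lem}\label{lem:area}
\textup{(a)} Let $Z_j$ be increasing closed sets with at least two points, and let $Z$ be the closure of their union. Then $\rho_{\C\setminus Z_j}$ increases to $\rho_{\C\setminus Z}$ on $\C\setminus Z$.

\textup{(b)} If $Y$ is obtained from $X$ by removing $q$ points, then $\int_Y(\rho_Y^2-\rho_X^2)\le2\pi q$.
\end{lem}
\begin{proof}
For $z\notin Z$, take universal coverings from $\D$ to the component of $\C\setminus Z_j$ containing $z$, sending $0$ to $z$. By the theorems of Montel and Hurwitz, a subsequence converges to a map into $\C\setminus Z$. Pick's theorem now gives (a). If $\C\setminus X$ is finite, (b) follows from the Gauss--Bonnet formula. In general, exhaust a dense subset of $\C\setminus X$ by finite sets, and apply (a) and Fatou's lemma.
\end{proof}

We use the following facts about $f\in\B$. By \cite[Proposition 3, Theorem 1 and Lemma 1]{EL2}, all Fatou components are simply connected, no orbit in the Fatou set tends to infinity, and
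\begin{equation}\label{eq:EL}
 \left|\frac{zf'(z)}{f(z)}\right|\ge\frac1{4\pi}\log\frac{|f(z)|}{R}
 \qquad\text{if }S(f)\cup\{f(0)\}\subset D_R\text{ and }|f(z)|>R.
\end{equation}
By \cite[Theorem 1.2]{PRW} (also \cite{DPU,Ye2}), no orbit in a wandering domain is bounded. Hence every point $w$ of a wandering domain satisfies
\begin{equation}\label{eq:osc}
 \liminf|f^n(w)|<\limsup|f^n(w)|=\infty.
\end{equation}

\begin{lem}\label{lem:ray}
Let $f\in\B$ be real and unbounded on a half-axis $\pm[0,\infty)$. Then $|f(x)|\to\infty$ and $xf'(x)/f(x)\to+\infty$ as $x\to\pm\infty$. In particular, $|f|$ grows there faster than any power of $|x|$.
\end{lem}
\begin{proof}
With $R$ as in \eqref{eq:EL}, take a point of the half-axis at which $|f|$ exceeds $R$ and increases outwards. Since there are no singular values outside $D_R$, it continues to increase and tends to infinity. Now apply \eqref{eq:EL}.
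\end{proof}

\section{Statement and proof of the main technical result}\label{sec:shape}

Let $(W_n)_{n\ge0}$ be an orbit of simply connected wandering domains of a transcendental entire function $f$, all disjoint from $S(f)$. Then $f:W_n\to W_{n+1}$ is a conformal isomorphism. Fix a Riemann map $\varphi_0:\D\to W_0$ and put
\[
 \varphi_n:=f^n\circ\varphi_0,\qquad w_n:=\varphi_n(0),\qquad
 \Lambda_n(z):=\frac{z-w_n}{\varphi_n'(0)},\qquad
 \Phi_n:=\Lambda_n\circ\varphi_n.
\]
The maps $\Phi_n$ belong to the compact family of normalised univalent functions.

\begin{thm}\label{thm:shape}
Let $A$ be a closed set with at least two points, disjoint from all $W_n$, such that $f(A)\subset A$ and $S(f)\setminus A$ is finite. If $\Phi_n\to\Phi$ and $\Lambda_n(A)\to A_\infty$ along a subsequence, then $\partial\Phi(\D)\subset A_\infty$.
\end{thm}

\begin{remark}
For $S(f)\subset A$ this is close to \cite[Theorem 7.1]{MR}; see also \cite{BFJK}. In that case $f$ expands the hyperbolic metric of $\C\setminus A$, which need not be true here.
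\end{remark}

\begin{proof}
Put $U:=\C\setminus A$ and $q:=\#(S(f)\setminus A)$.

\begin{claim}
For every compact $K\subset\D$,
\[ \area_\D(K)\le\liminf_{n\to\infty}\area_U(\varphi_n(K))+2\pi q. \]
\end{claim}

To see this, let $Q$ be a finite union of repelling cycles, $X:=U\setminus Q$ and $Y:=X\setminus S(f)$. The sets $K_n:=\varphi_n(K)$ are pairwise disjoint compact subsets of $Y$. Since $f^{-1}(Y)\subset X$ and $f$ is a covering over $Y$, we have $\area_X(K_n)\le\area_Y(K_{n+1})$. By Lemma \ref{lem:area}(b),
\[
 \area_X(K_0)-\area_X(K_n)\le\sum_{j=1}^n\bigl(\area_Y(K_j)-\area_X(K_j)\bigr)\le2\pi q.
\]
By the same lemma, the non-negative numbers $\area_X(K_n)-\area_U(K_n)$ have finite sum, so they tend to zero. Thus $\area_X(K_0)\le\liminf\area_U(K_n)+2\pi q$. The right side does not depend on $Q$. As $Q$ increases to a dense subset of the Julia set, the left side tends to $\area_{W_0}(K_0)=\area_\D(K)$, by Lemma \ref{lem:area}(a). This proves the claim.

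Let $\Omega:=\Phi(\D)$, and suppose that $p\in\partial\Omega$ and $\overline{D_{3r}(p)}\cap A_\infty=\emptyset$. Let $K\subset\Phi^{-1}(D_r(p))$ be compact. For large $n$ in the subsequence, $\Phi_n(K)\subset D_r(p)$ and $D_{3r}(p)\subset\Lambda_n(U)$. So $\rho_{\Lambda_n(U)}\le1/r$ on $D_r(p)$, and $\area_U(\varphi_n(K))\le\pi$. The claim gives
\[ \area_\Omega(\Omega\cap D_r(p))\le\pi+2\pi q. \]
However, $\Omega\cap D_r(p)$ contains infinitely many disjoint discs $D_{d/2}(z)$ with $d=\dist(z,\partial\Omega)$. Each has hyperbolic area at least $\pi/36$ in $\Omega$, a contradiction.
\end{proof}

The $W_n$ are disjoint, so by Koebe's theorem $\varphi_n'(0)\to0$ along every subsequence on which $w_n$ is bounded. As $\partial\Phi(\D)$ is never empty, the theorem shows in particular that \emph{every finite limit point of $(w_n)$ belongs to $A$}.

\section{Application to entire functions}

\subsection*{Returns from infinity}

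\begin{prop}\label{prop:return}
Let $f\in\B$, and let $A$ be a closed set with at least two points such that
\begin{enumerate}
\item[(i)] $f(A)\subset A$ and $S(f)\setminus A$ is finite;
\item[(ii)] $f(z)\to\infty$ as $z\to\infty$ in $A$;
\item[(iii)] $f^n\to\infty$ uniformly on $A\setminus D_R$, for some $R>0$.
\end{enumerate}
If $f$ has a wandering domain, then $S(f)$ is enclosing, and there are $p_k\in A$, $z_k\in\C$ and $s\in S(f)$ with
\begin{equation}\label{eq:thin}
 p_k\to\infty,\qquad z_k/p_k\to1,\qquad f(z_k)\to s.
\end{equation}
\end{prop}

\begin{proof}
Every orbit in $A$ is bounded or tends to infinity, so $A$ meets no wandering domain, by \eqref{eq:osc}. After discarding finitely many domains of a wandering orbit, we are therefore in the setting of Section \ref{sec:shape}. The first step is a version of \cite[Lemma 5.1]{MR}.

\begin{claim}
Along some subsequence, $w_n\to\infty$ and $w_{n+1}\to s\in\C$.
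\end{claim}

Otherwise, $w_{m_k}\to\infty$ implies $w_{m_k+j}\to\infty$ for each fixed $j\ge0$. Choose $M>\max(R,\liminf|w_n|)$, and $N\ge1$ with $|f^N|>M$ on $A\setminus D_R$. Let $w_{m_k}\to\infty$, and let $l_k>m_k$ be minimal with $|w_{l_k}|\le M$. Then $l_k-m_k\to\infty$. The points $w_{l_k-N}$ form a bounded sequence and eventually have modulus greater than $M$. Any limit point $x$ lies in $A\setminus D_R$ and has $|f^N(x)|\le M$. This contradiction proves the claim.

From now on $n$ runs through such a subsequence. Refining it, we may assume that
\[
 \Phi_n\to\Phi,\quad\Phi_{n+1}\to\Phi^+,\quad\Lambda_n(A)\to A_\infty,\quad
 \Lambda_{n+1}(S(f))\to S_\infty,
\]
and that $\Lambda_n(0)\to o\in\C\cup\{\infty\}$. Note that $\varphi_{n+1}'(0)\to0$. If $\alpha\in\partial\Phi(\D)\setminus\{o\}$, Theorem \ref{thm:shape} provides $p_n\in A$ with $\Lambda_n(p_n)\to\alpha$. The quotient $p_n/w_n=1-\Lambda_n(p_n)/\Lambda_n(0)$ stays away from zero. Hence, using (ii),
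\begin{equation}\label{eq:pn}
 p_n\to\infty\quad\text{and}\quad f(p_n)\to\infty.
\end{equation}

\begin{claim}
$\partial\Phi^+(\D)\subset S_\infty$.
\end{claim}

Otherwise there is a disc $B$, centred on $\partial\Phi^+(\D)$, with $\overline B\cap S_\infty=\emptyset$. Pick $\zeta_0$ with $\Phi^+(\zeta_0)\in B$. For large $n$, the map $\Lambda_{n+1}\circ f\circ\Lambda_n^{-1}$ has an inverse branch $h_n$ on $B$ with $h_n\circ\Phi_{n+1}=\Phi_n$ on a fixed neighbourhood of $\zeta_0$. By Koebe's theorem, $h_n$ converges to a univalent map $h$ on $B$. We have $h=\Phi\circ(\Phi^+)^{-1}$ on the component $B'$ of $B\cap\Phi^+(\D)$ that contains $\Phi^+(\zeta_0)$.

As $B'\ne B$, the set $B\cap\partial B'$ is non-empty, and $h$ maps it into $\partial\Phi(\D)$. This boundary has no isolated points, so $h(B)$ contains some $\alpha\in\partial\Phi(\D)\setminus\{o\}$. For the corresponding points $p_n$ we eventually have $\Lambda_n(p_n)\in h_n(B)$, and so $f(p_n)\in\Lambda_{n+1}^{-1}(B)$. Thus $f(p_n)\to s$. This contradicts \eqref{eq:pn} and proves the claim.

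Since $W_{n+1}\cap S(f)=\emptyset$, the domain $\Phi^+(\D)$ is disjoint from $S_\infty$. It is thus a component of $\C\setminus S_\infty$, and $S(f)$ is enclosing. Also $s\in S(f)$, because $S_\infty\ne\emptyset$.

Finally, fix $\alpha$ and $p_n$ as in \eqref{eq:pn}. For each $\zeta\in\D$ we have $f(\varphi_n(\zeta))\to s$ and
\[ \frac{\varphi_n(\zeta)}{p_n}\to\frac{\Phi(\zeta)-o}{\alpha-o}, \]
where the limit is $1$ if $o=\infty$. Letting $\Phi(\zeta)\to\alpha$ and taking a diagonal sequence gives \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:escaping}]
Let $A$ be the union of $\bigcup_{n\ge0}f^n(S_0)$ and a repelling cycle of period at least two. The compact sets $f^n(S_0)$ tend to infinity, so $A$ is closed and satisfies (i)--(iii). Conditions (a) and (b) each contradict one conclusion of Proposition \ref{prop:return}.
\end{proof}

\subsection*{Real functions}

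\begin{proof}[Proof of Theorem \ref{thm:sector}, and of \textup{(a)}$\Rightarrow$\textup{(b)} in Theorem \ref{thm:main}]
Let $f\in\B$ be real with $S(f)\setminus\R$ finite. By Lemma \ref{lem:ray} there is an interval $I=[-M,M]\supset S(f)\cap\R$ with the following property. Each ray $\pm[M,\infty)$ is mapped either into $I$, or into one of the two rays with $|f(x)|\ge2|x|$. So each ray is either mapped into $I$ by $f$ or $f^2$, or is \emph{escaping}, in the sense that $|f^n(x)|\ge2^n|x|$ on it for all $n$. The union $A$ of $I\cup f(I)\cup f^2(I)$ and the escaping rays satisfies (i)--(iii).

If $S(f)\cap\R$ is porous, then every weak tangent of $S(f)$ is the union of a finite set and a closed nowhere dense subset of a line. It contains no non-degenerate continuum, so $S(f)$ is not enclosing.

If \eqref{eq:sector} holds, then by \cite[Theorem 6.1]{MR} there is, for every $R>0$, some $c>0$ such that $|f|>R$ on $D_{c|x|}(x)$ for all large $x$ in an escaping ray. This rules out \eqref{eq:thin}.

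In both cases, Proposition \ref{prop:return} shows that $f$ has no wandering domains.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sinh}]
The singular set of $h(z)=\sinh(z)/z$ is real and bounded \cite[Section 6]{MR}. That of $f=p\circ h$ is contained in the union of $p(S(h))$ and the critical values of $p$. As $x\to\pm\infty$, both $|f'(x)/f(x)|$ and $\log|f(x)|/|x|$ tend to $\deg p$. So Theorem \ref{thm:sector} applies.
\end{proof}

\section{Functions with a prescribed singular set}\label{sec:model}

For the rest of the paper, $E$ is a compact symmetric set that violates condition (a) of Theorem \ref{thm:main}. We select a point $s\in E$ as follows.

If $E\cap\R$ is not porous, there are intervals $I_j$ in which $E\cap\R$ is $|I_j|/j^2$-dense. Their lengths are bounded, and we may assume that their midpoints $x_j$ converge to some $s\in E$. With $r_j:=|I_j|/j\to0$ we have
\begin{equation}\label{eq:dense}
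 ((E\cap\R)-x_j)/r_j\to\R.
\end{equation}
If $E\subset\R$, we may also assume that $s<\max E$, conjugating by $z\mapsto-z$ if necessary.

If $E\cap\R$ is porous, take distinct points $e_j\in E\cap\HH$ converging to some $s$. When $s\notin\R$, we arrange that $(e_j-s)/|e_j-s|$ tends to a limit $\xi$.

For $0<\eps<1/2$, put
\[
 \Sigma(\eps):=\begin{cases}
 D_\eps\cap\HH&\text{if }s\in\R,\\
 \{z:0<|z|<\eps,\ |z/|z|-\xi|<\eps\}&\text{if }s\notin\R.
 \end{cases}
\]
We shall build a real function with singular set $E$ that maps long rectangles, lying extremely close to $\R$, into sets $s+\Sigma(\eps)$.

\subsection*{Blaschke products}
The following lemma uses a gluing technique of Stephenson; compare \cite[Appendix A.3]{Iv}.

\begin{lem}\label{lem:cover}
Let $P\subset\D$ be finite. Every universal covering $\pi:\D\to\D\setminus P$ is a locally uniform limit of finite Blaschke products whose critical values in $\D$ lie in $P$.
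\end{lem}
\begin{proof}
Slit $\D$ along disjoint arcs from the points of $P$ to $\partial\D$, avoiding $\pi(0)$. The universal cover consists of copies of the slit disc, arranged along a tree. Keep the $d$ sheets within distance $n$ of the base sheet. For each $e\in P$, close every maximal chain of these sheets joined along the slit at $e$ into a cycle, and add a point over $e$. We obtain a connected $d$-sheeted branched cover of $\D$. Its total ramification is the number $d-1$ of edges of the finite tree, so it is a disc. Its projection is therefore a Blaschke product $b_n$ with critical values in $P$. Placing the base point at $0$, we have $\pi=b_n\circ h_n$ with $h_n:\D\to\D$, $h_n(0)=0$ and $h_n'(0)>0$.

Fix $y\ne\pi(0)$ off the slits. The sums of $\log(1/|z|)$ over $\pi^{-1}(y)$ and over $b_n^{-1}(y)$ are equal: they are the Green functions of $\D\setminus P$ and of $\D$ at $(\pi(0),y)$. The map $h_n$ sends the points of $\pi^{-1}(y)$ in the retained sheets bijectively to $b_n^{-1}(y)$. Hence the sum of $\log(|z|/|h_n(z)|)$ over these points tends to zero. By the Schwarz lemma all terms are non-negative, and it follows that $h_n\to\operatorname{id}$. So $b_n\to\pi$.
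\end{proof}

\begin{lem}\label{lem:blaschke}
Let $c_0>0$ and $E^*:=\{z\in D_{1/2}:s+c_0z\in E\}$. For all $r<1$ and $0<\eps<1/2$ there is a finite Blaschke product $b:\D\to\D$ with critical values in $E^*$ and $b(\overline{D_r})\subset\Sigma(\eps)$.
\end{lem}
\begin{proof}
If $E\cap\R$ is porous, there is $e\in E^*\cap\Sigma(\eps)$. Take $b(z)=(z^d+e)/(1+\bar ez^d)$ with $d$ large.

Otherwise, \eqref{eq:dense} gives real numbers $x_j'\to0$, positive numbers $r_j'\to0$ and finite sets $P_j\subset E^*\cap\R$ with $(P_j-x_j')/r_j'\to\R$. Let $\pi_j:\D\to\D\setminus P_j$ be a universal covering with $\pi_j(0)=x_j'+ir_j'$. By Montel's theorem, a subsequence of $(\pi_j-x_j')/r_j'$ converges. The limit sends $0$ to $i$ and, by Hurwitz's theorem, omits $\R$. So it maps $\overline{D_r}$ to a compact subset of $\HH$, and $\pi_j(\overline{D_r})\subset\Sigma(\eps)$ for some $j$. Now apply Lemma \ref{lem:cover}.
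\end{proof}

\subsection*{Quasiconformal folding}
A locally finite plane graph has \emph{bounded geometry} if the following hold with uniform constants: its edges are $C^2$ after scaling to unit length; adjacent edges have comparable lengths and meet at angles bounded below; and $\operatorname{diam}(e)/\dist(e,e')$ is bounded for non-adjacent edges $e,e'$. We use Bishop's theorem \cite{Bi} in the form given in \cite[Theorem 3.1]{BL}.

\begin{thm}[Bishop]\label{thm:fold}
Let $\Gamma$ be an unbounded tree of bounded geometry. Suppose that each component of $\C\setminus\Gamma$ has a conformal map to the right half plane, fixing $\infty$, under which the images of the sides of edges have lengths bounded below. Then finite trees can be attached to the vertices of $\Gamma$ so that each complementary component of the new locally finite tree has a $K_0$-quasiconformal map $\eta$ onto the right half plane which sends every side, with constant speed, to an interval of length $\pi$. Here $K_0$ depends only on the bounded geometry constants.
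\end{thm}

Label the vertices alternately by $\pm1$. We call a map \emph{standard} on an edge if it equals $\cos\pi\sigma$, where $\sigma\in[0,1]$ is normalised arclength from the endpoint labelled $1$. After a vertical translation of $\eta$, the map $\cosh\circ\,\eta$ is standard on all sides. It therefore extends quasiregularly across the added trees.

\subsection*{The model}
Let $a_1=20$ and $\delta_0=1/10$, and consider sequences with
\[ a_{k+1}\ge2a_k,\qquad0<\delta_k\le\delta_{k-1}/2,\qquad0<\eps_k<1/2\qquad(k\ge1). \]
Identifying $\C$ with $\R^2$, put $Q_k:=[a_k+2,a_{k+1}-2]\times[3\delta_k,1]$.

\begin{prop}\label{prop:model}
There is $K$, independent of the three sequences, and for each choice of them a $K$-quasiregular map $g:\C\to\C$ with $g(\bar z)=\overline{g(z)}$, such that the following hold.
\begin{enumerate}
\item[(a)] The critical values of $g$ form a dense subset of $E$, and $g$ has no finite asymptotic values.
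\item[(b)] $g(x)\to+\infty$ as $x\to+\infty$. For large $R$, the set $\{|g|>R\}$ has a component contained in $\HH$.
\item[(c)] $|g|\le M_k$ on $[0,a_k]\times[-\delta_{k-1},\delta_{k-1}]$, where $M_k\ge1$ depends only on $a_1,\dots,a_k$ and $\delta_0,\dots,\delta_{k-1}$.
\item[(d)] $g(Q_k)$ lies in a compact set $C_k\subset s+\Sigma(\eps_k)$ that depends only on $a_k$, $a_{k+1}$, $\delta_k$ and $\eps_k$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct a map $g_0$ on $\overline\HH$, put $g:=\Psi\circ g_0$ there, and reflect in $\R$. Here $\Psi$ is a fixed orientation-preserving diffeomorphism of $\C$, affine near infinity, with $\Psi(\pm1)\in E$ and $s\in\Psi(\D)$.

If $E\subset\R$, we set $\alpha:=0$ and choose $\Psi$ to translate $[1,\infty)$ onto $[\max E,\infty)$. This is possible since $E$ is infinite and $s<\max E$. Otherwise we set $\alpha:=\pi/2$ and choose $\Psi$ with $\Psi(iy)=y+\re s$ for real $y$, taking for $\Psi(\pm1)$ a conjugate pair in $E\setminus\R$ that does not contain $s$. All constants in Steps 1--3 are absolute.

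\smallskip\noindent\emph{Step 1: a strip along the real axis.}
Let $\theta$ be the even continuous function on $\R$ that equals $\delta_0$ on $[0,a_1]$ and, on $[a_k,a_{k+1}]$, first decreases with slope $-1$ to $\delta_k$ and then stays constant. Put $T:=\{x+iy:0\le y\le\theta(x)\}$ and $\ell(x):=\int_0^xdt/\theta(t)$.

Fix a homeomorphism $L$ from $[0,\infty)\times[0,1]$ to the closed first quadrant that fixes $0$, is bi-Lipschitz on $[0,1]^2$, and equals $e^{\pi z/2}$ for $\re z\ge1$. Since $|\theta'|\le1$, the map
\[ \tau_0(x+iy):=L\bigl(\ell(x)+iy/\theta(x)\bigr) \]
is uniformly quasiconformal from the right half of $T$ to the quadrant. Along the top of $T$, its speed is comparable to $e^{\pi\ell/2}/\theta$.

On each straight segment of the top, $\ell$ increases by at least $\log2$. So we can divide these segments into edges whose $\tau_0$-images have lengths in $[c_1,2c_1]$, for a small constant $c_1$. As $|(\log\theta)'|\le\ell'$, the speed varies by a bounded factor on any two adjacent edges. Hence adjacent edges have comparable lengths, and these lengths are at most $\theta$ if $c_1$ is small.

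It follows that there is a uniformly bi-Lipschitz homeomorphism $\kappa$ of $[0,\infty)$ for which $\tau:=\re\tau_0+i\kappa(\im\tau_0)$ maps $[0,i\delta_0]$ linearly to $i[0,\pi-\alpha]$, and the $j$-th edge linearly to $i[j\pi-\alpha,(j+1)\pi-\alpha]$, for $j\ge1$. Define $g_0:=\cosh(\tau+i\alpha)$ on the right half of $T$. It is real on $[0,i\delta_0]$, so we can extend it to $T$ by $g_0(-\bar z)=\overline{g_0(z)}$. We reflect the edges too.

With vertices labelled by their images, $g_0$ is standard on the top of $T$. Also $g_0(\R)$ is $[1,\infty)$ if $\alpha=0$ and $i\R$ otherwise. So $g$ is real on $\R$, and $|g(x)|\to\infty$ as $x\to\pm\infty$, with $g(x)>0$ for large positive $x$. The bound $|g_0|\le\cosh(\re\tau_0)$ gives (c).

\smallskip\noindent\emph{Step 2: gates.}
Round off the corners of $(a_k+1,a_{k+1}-1)\times(2\delta_k,2)$, within distance $1/2$ of each corner, to obtain a smooth convex domain $\Omega_k\supset Q_k$. We call it a \emph{gate}. A Riemann map $\zeta_k:\Omega_k\to\D$ extends to a diffeomorphism of the closures. Let $b_k$ be given by Lemma \ref{lem:blaschke} for $\eps_k$ and some $r$ with $\zeta_k(Q_k)\subset D_r$. The constant $c_0\in(0,1]$ depends only on $\Psi$ and is fixed in Step 4. The vertices on $\partial\Omega_k$ are the preimages of $\pm1$ under $b_k\circ\zeta_k$, labelled by their images.

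As a rational map, $b_k$ has no critical values in $\{1/2<|w|<2\}$, and the preimage of this annulus lies in $\{r<|z|<1/r\}$. Apply Koebe's theorem to the branches of $b_k^{-1}\circ\exp$ on discs of radius $\log2$ centred on $i\R$. We see that the arcs between consecutive preimages of $\pm1$ have length $O(1-r)$, and that $|b_k'|$ varies by a bounded factor on any two adjacent arcs.

We take $r$ so close to $1$, depending only on $\Omega_k$ and $Q_k$, that the edges of $\partial\Omega_k$ are shorter than $\delta_k$, that $\partial\Omega_k$ is nearly straight at their scale, and that $|\zeta_k'|$ varies by a factor at most $2$ on adjacent edges. Then adjacent edges have comparable lengths. Moreover, there is a uniformly bi-Lipschitz circle homeomorphism $H_k$, fixing $b_k^{-1}(\pm1)$ pointwise, such that $b_k\circ H_k\circ\zeta_k$ has constant speed on each edge. Extend $H_k$ radially to $\D$, so that $|H_k(z)|=|z|$.

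\smallskip\noindent\emph{Step 3: folding.}
Choose a vertex $v_k$ on the top of $T$ whose real part is within $1$ of $(a_k+a_{k+1})/2$. Join it to $\partial\Omega_k$ by a vertical segment, which has length $\delta_k$. By rotating $\zeta_k$ in Step 2, we may assume that the upper endpoint is a vertex. Draw vertical rays upwards from a vertex near the middle of the top side of $\Omega_k$, and from $-\overline{v_k}$.

Subdivide each of these segments and rays so that the edge through a point $z$ has length comparable to
\[ \min\bigl(1,\ \min_v(l_v+|z-v|)\bigr). \]
Here $v$ runs over its endpoints, and $l_v$ is the length of a previously defined edge at $v$. After halving one edge in a segment where necessary, the labels extend alternately to all vertices.

The resulting graph has bounded geometry. Indeed, adjacent edges have comparable lengths and meet at angles at least $\pi/2$. On each constituent curve, non-adjacent edges are separated by a neighbouring edge. Finally, every edge has length at most a bounded multiple of its distance from those constituent curves that it does not touch.

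The graph divides the part of $\HH$ outside $T$ and the gates into domains $V$, each bounded by a simple bi-infinite path and equal to a vertical half-strip near infinity. A conformal map from $V$ to a half plane expands exponentially in the half-strip, where the edges have length comparable to $1$. So the image lengths of the edges are bounded below, by a constant that may depend on $V$.

To apply Theorem \ref{thm:fold} as stated, attach to $\partial V$ two auxiliary rays with unit edges, starting high up on its two sides and pointing outwards at angle $2\pi/3$ to the upward direction. The other three complementary components are then sectors of angle $2\pi/3$ near infinity, and also satisfy the hypothesis. We retain only the map $\eta$ belonging to $V$, and set $g_0:=\cosh\circ\,\eta$ in $V$. This map is standard on $\partial V$. Thus $g_0$ is now defined, and uniformly quasiregular, outside the gates.

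\smallskip\noindent\emph{Step 4: filling the gates.}
Each side of an edge in $V$ bounds a \emph{cell}, the $\eta$-preimage of a horizontal half-strip of width $\pi$. The map $g_0$ sends it homeomorphically to one of the half planes $\pm\HH$. Fix bi-Lipschitz homeomorphisms $\nu_\pm:\pm\overline\HH\to\pm\overline\HH\setminus\D$ that are the identity on $\R\setminus(-1,1)$ and satisfy $\nu_\pm(x)=e^{\pm i\pi(1-x)/2}$ on $[-1,1]$. In each cell adjacent to an edge of a gate, replace $g_0$ by $\nu_\pm\circ g_0$.

Traverse $\partial\Omega_k$ anticlockwise. Along an edge from label $1$ to label $-1$, the adjacent cell lies on the right, so it was mapped to $\HH$; and $b_k\circ\zeta_k$ maps this edge to the upper semicircle. The other edges are analogous. Hence the new boundary values on $\partial\Omega_k$ are $\beta\circ b_k\circ H_k\circ\zeta_k$, where
\[ \beta(e^{\pm i\pi\sigma}):=\nu_\pm(\cos\pi\sigma)\qquad(0\le\sigma\le1). \]
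The circle homeomorphism $\beta$ is quasisymmetric, since it is a diffeomorphism away from $\pm1$ and behaves like $t|t|$ there. As $s\in\Psi(\D)$, we can fix a quasiconformal extension $\beta:\D\to\D$ and a small $c_0>0$ with $\Psi(\beta(z))=s+c_0z$ on $D_{1/2}$. Put
\[ g_0:=\beta\circ b_k\circ H_k\circ\zeta_k\quad\text{on }\Omega_k. \]
Then (d) holds with $C_k:=s+c_0b_k(\overline{D_r})$. All critical values of $g$ in $\overline\HH$ lie in $\{\Psi(\pm1)\}\cup(s+c_0E^*)\subset E$.

\smallskip\noindent\emph{Step 5: the remaining critical values.}
Choose smooth Jordan domains $B_\pm$, relatively compact in the slit planes $\C\setminus\mp[1,\infty)$, that contain $\pm1$ and the compact sets $E_\pm:=\Psi^{-1}(E)\cap\{\pm\re z\ge0\}$. On the ray above $-\overline{v_2}$, select pairwise non-adjacent interior vertices, infinitely many with each label. The cells around a vertex labelled $\pm1$ form a finite branched cover of the corresponding slit plane, branched only at that vertex. So on the component of $g_0^{-1}(B_\pm)$ containing the vertex, $g_0$ has the form $z^d:\D\to\D$ with $d\ge2$. The coordinate in the domain is uniformly quasiconformal, and that in the range is a fixed Riemann map of $B_\pm$.

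For $0<\gamma<1$, the Blaschke product $b(z)=z^{d-1}(z-\gamma)/(1-\gamma z)$ has one non-zero critical value in $\D$, of modulus
\[ \max_{0\le x\le\gamma}x^{d-1}\frac{\gamma-x}{1-\gamma x}. \]
This tends to $0$ with $\gamma$. It tends to $1$, uniformly in $d$, as $t:=d(1-\gamma)\to0$, as one sees by taking $x=1-\sqrt t/d$. Hence, after a rotation, every non-zero value in a given compact subset of $\D$ occurs with $d(1-\gamma)$ bounded below. Then $|b'|$ is comparable to $d$ on $\partial\D$. So $b\circ H=z^d$ on $\partial\D$ for a uniformly bi-Lipschitz circle homeomorphism $H$, which we extend radially.

Replacing $z^d$ by $b\circ H$ at the selected vertices, we make dense subsets of $E_+$ and $E_-$ into critical values, with dilatation bounded in terms of $E$ and $\Psi$. The values $\pm1$ remain critical at other vertices. Nothing is changed in $T$ or in the right half plane.

\smallskip\noindent\emph{Step 6: conclusion.}
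The cells, the corresponding pieces of $T$ and the gates form a locally finite tiling of $\overline\HH$, and $g_0$ is proper on each closed tile. Let $B$ be a small disc around a point $w\in\C$. Before Step 5, each component of $g_0^{-1}(B)$ lies in one gate or in the finitely many tiles meeting at one preimage of $w$. It is therefore bounded. Step 5 preserves this property, since the modified maps are still proper over the slit planes. So $g_0$ has no finite asymptotic values. Neither has $g$, because $|g|\to\infty$ along $\R$. Together with the symmetry of $E$, this proves (a).

Finally, $g$ is unbounded in each domain $V$ but bounded on $\partial V$. This completes the proof of (b).
\end{proof}

\section{Existence of wandering domains}\label{sec:wandering}

We now finish the proof of Theorem \ref{thm:main}. As in \cite{EL1} and \cite{Bi}, the wandering domain follows an escaping orbit for longer and longer times, and is then thrown back near the start of that orbit.

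Let $\mathcal Q$ be the compact family of $K$-quasiconformal homeomorphisms of $\C$ that fix $0$ and $1$ and commute with conjugation. For $g$ as in Proposition \ref{prop:model}, the measurable Riemann mapping theorem gives $\phi\in\mathcal Q$ such that $F:=g\circ\phi^{-1}$ is a real entire function. By (a) and (b), $F$ is transcendental and $S(F)=E$.

\subsection*{Choice of the sequences}
Put $d_0:=1$. For $k\ge1$, let $d_k>0$ be the minimum over $w\in C_k$ of $\im w$ if $s\in\R$, and of $|w-s|$ otherwise. We require, for all $\phi\in\mathcal Q$, that
\begin{gather}
 \phi(a_{k+1}-3)>k(M_k+1),\label{eq:A}\\
 |\im\phi|<d_{k-1}/k\quad\text{on }[0,a_{k+1}]\times[-3\delta_k,3\delta_k].\label{eq:B}
\end{gather}
We also choose $h_k\in(0,1)$ and an integer $N_k$ such that, for all $\phi\in\mathcal Q$, we have $N_k\ge\phi(a_{k+1})$ and
\begin{equation}\label{eq:C}
 |\phi^{-1}(z)-\phi^{-1}(x)|<\delta_k\quad\text{if }x\in\phi([0,a_{k+2}])\text{ and }|z-x|\le2h_k.
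\end{equation}
Then we set
\[ L_k:=kM_{k+1}/h_k,\qquad\varrho_k:=h_kL_k^{-N_k},\qquad\eps_k:=\varrho_k^2/(16k). \]
By compactness of $\mathcal Q$ and the dependence stated in (c) and (d), these choices can be made in the order
\[ a_2;\quad\delta_1,a_3,\eps_1;\quad\delta_2,a_4,\eps_2;\quad\dots \]
Fix the resulting $g$, $\phi$ and $F$. By Lemma \ref{lem:ray}, there is $x_0\ge2$ with
\begin{equation}\label{eq:growth}
 F(x)\ge x^3\quad\text{and}\quad xF'(x)\ge10F(x)\qquad(x\ge x_0).
\end{equation}

\subsection*{Choice of a real affine parameter}
For $\lambda>0$ and $\mu\in\R$, the real function $f(z)=F(\lambda z+\mu)$ has singular set $E$. It is conjugate to $G:=\lambda F+\mu$, with $s$ corresponding to $\omega:=\lambda s+\mu$. We need the orbit of $\omega$ to become real and to miss the intervals $Z_k:=\phi([a_k-3,a_k+3])$ between the gates.

\begin{lem}\label{lem:parameter}
There are $\lambda>0$ and $\mu\in\R$ such that the points $u_n:=G^n(\omega)$, $n\ge1$, satisfy the following.
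\begin{enumerate}
\item[(a)] $u_1\in[1,\infty)$, and $G(x)\ge2x$ and $G'(x)\ge1$ for $x\ge u_1$.
\item[(b)] Only finitely many $u_n$ lie in $\bigcup_kZ_k$.
\item[(c)] $G'(\omega)>0$ if $s\in\R$, and $G'(\omega)\xi\notin\R$ otherwise.
\end{enumerate}
If $s\in\R$, we can take $\lambda=1$ and $\mu$ arbitrarily large.
\end{lem}

\begin{proof}
We first find a curve of parameters, defined for large $t$, such that $F(\omega(t))=e^t$, such that (c) holds outside a discrete set of $t$, and such that
\begin{equation}\label{eq:slow}
 \lambda'=o(\lambda),\qquad|\mu|+|\mu'|=o(\lambda e^t)\qquad(t\to\infty).
\end{equation}
If $s\in\R$, let $\lambda=1$ and let $\omega(t)\ge x_0$ solve $F(\omega)=e^t$. Then \eqref{eq:growth} gives $\omega\le e^{t/3}$ and $0<\omega'\le\omega/10$, as well as (c).

If $s\in\HH$, Proposition \ref{prop:model}(b) gives a univalent map $\psi$ from a right half plane into $\HH$ with $F\circ\psi=\exp$. Put $\omega(t):=\psi(t+2\pi im)$, where $m\in\{0,1\}$; this determines $\lambda>0$ and $\mu$. By Koebe's theorem, $|\omega'|=O(\im\omega/t)$. So $|\lambda'|+|\mu'|=O(\lambda/t)$, which implies \eqref{eq:slow}.

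Since $F'(\omega)\omega'=e^t$, condition (c) fails only when $\omega'/\xi\in\R$. Suppose that this happens on a non-discrete set for both values of $m$. Reflection in the two lines then shows that $\psi'$ has period $4\pi i$. Thus $\psi(z+4\pi i)=\psi(z)+p$, where $p\ne0$, and $p$ is real because $\psi$ takes values in $\HH$. But then $F$ has the real period $p$, contrary to \eqref{eq:growth}. So one choice of $m$ is as required.

By \eqref{eq:slow}, $\lambda=e^{o(t)}$. For large $t$, the real number $u_1=\lambda e^t+\mu$ therefore satisfies $u_1\ge e^{t/2}\ge x_0$ and $(\log u_1)'\ge1/2$. For $x\ge u_1$ we have $F(x)\ge xe^t$. Hence, for large $t$ and all $x\ge u_1$,
\[ G(x)\ge2x,\qquad xG'(x)\ge8G(x),\qquad|\partial_tG(x)|\le G(x). \]
This gives (a). It also gives $(\log u_{n+1})'\ge8(\log u_n)'-1$ whenever $(\log u_n)'\ge0$, and so $(\log u_n)'\ge2^{n-2}$ by induction.

Restrict $t$ to a compact interval of large values. Choose $k_0$ such that $\lambda,|\mu|\le k_0$ and $u_1\le\phi(a_{k_0})$ throughout it. By Proposition \ref{prop:model}(c) and \eqref{eq:A},
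\begin{equation}\label{eq:noskip}
 u_n\le\phi(a_k)\quad\Longrightarrow\quad u_{n+1}<\phi(a_{k+1}-3)\qquad(k\ge k_0).
\end{equation}
So $u_n$ can lie in $Z_k$ only for $k\le k_0+n$. The intervals $\log Z_k$ have bounded length, because $\phi$ is quasisymmetric. Thus the set of $t$ with $u_n\in\bigcup_kZ_k$ has measure $O((k_0+n)2^{-n})$. By the Borel--Cantelli lemma, (b) holds for almost every $t$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Fix $G$ as in the lemma. Let $X_k$ be the union of $\phi(Q_k)$ and its mirror image in $\R$.

\begin{claim}
For all large $k$, some iterate of $G$ maps $X_k$ into $X_{k+1}$.
\end{claim}

If $z\in\phi(Q_k)$, then $G^2(z)=G(\omega+\lambda(w-s))$ with $w=F(z)\in C_k\subset s+\Sigma(\eps_k)$. We use Lemma \ref{lem:parameter}(c) and, when $s\in\R$, the fact that $G$ is real. They give a constant $C$ such that, for large $k$,
\begin{equation}\label{eq:start}
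 |G^2(z)-u_1|\le C\eps_k\quad\text{and}\quad|\im G^2(z)|\ge d_k/C\qquad(z\in X_k).
\end{equation}

Let $N$ be minimal with $u_N>\phi(a_{k+1}-3)$. For large $k$ we have $N\ge2$, and Lemma \ref{lem:parameter}(b) and \eqref{eq:noskip} show that
\begin{equation}\label{eq:land}
 \phi^{-1}(u_N)\in[a_{k+1}+3,\,a_{k+2}-3].
\end{equation}
Also $N-1\le u_{N-1}\le N_k$. For $1\le n<N$, \eqref{eq:C} and Proposition \ref{prop:model}(c) give $|F|\le M_{k+1}$ on $D_{2h_k}(u_n)$. So $|G'|\le L_k$ on $D_{h_k}(u_n)$, once $k\ge\lambda$. It follows that $P:=G^{N-1}$ maps $D_{\varrho_k}(u_1)$ into $D_{h_k}(u_N)$.

Cauchy's estimate gives $|P''|\le8/\varrho_k^2$ on $D_{\varrho_k/2}(u_1)$, while $P'(u_1)\ge1$. Hence $\re P'\ge1/2$ on the disc around $u_1$ of radius $\varrho_k^2/16=k\eps_k$. As $P$ is real, $|\im P(z)|\ge|\im z|/2$ on this disc. By \eqref{eq:start}, for large $k$ every point $z'\in G^{N+1}(X_k)$ therefore satisfies
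\[ |z'-u_N|<h_k\quad\text{and}\quad|\im z'|\ge\frac{d_k}{2C}>\frac{d_k}{k+1}. \]
By \eqref{eq:C} and \eqref{eq:land}, the first inequality places $\phi^{-1}(z')$ in $[a_{k+1}+2,a_{k+2}-2]\times[-1,1]$. By \eqref{eq:B}, the second gives $|\im\phi^{-1}(z')|>3\delta_{k+1}$. So $z'\in X_{k+1}$, proving the claim.

Fix a large $k$. The sets $X_j$ are disjoint from $\R$, and $\R$ is forward invariant. By the claim, all iterates of $G$ omit $\R$ on $X_k$. So the interior of $X_k$ lies in the Fatou set, by Montel's theorem. Every orbit starting there is unbounded, since it visits all $X_j$ with $j\ge k$, and accumulates at $u_1$, by \eqref{eq:start}. In an eventually periodic Fatou component of an entire function, orbits are bounded or tend to infinity. Hence $G$ has a wandering domain, and so does the conjugate map $f$, for which $S(f)=E$. This proves that (b) implies (a).

Finally, if $E\subset\R$, take $\lambda=1$ and $\mu>0$ so large that $S(G)=E+\mu\subset[x_0,\infty)$. Since $G(x)\ge x^3$ on this ray, the singular values escape uniformly.
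\end{proof}

\end{document}
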